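\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}\newcommand\bbR{\mathbb R}\newcommand\bbQ{\mathbb Q}
\newcommand\cC{\mathcal C}\newcommand\cF{\mathcal F}\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}\newcommand\cM{\mathcal M}\newcommand\cO{\mathcal O}
\newcommand\fa{\mathfrak a}\newcommand\fb{\mathfrak b}\newcommand\fn{\mathfrak n}
\newcommand\tX{\widetilde X}\newcommand\tZ{\widetilde Z}\newcommand\bX{\overline X}
\newcommand\pa{\partial}\newcommand\bsl{\backslash}
\DeclareMathOperator\SL{SL}\DeclareMathOperator\Sym{Sym}\DeclareMathOperator\Nm{Nm}
\DeclareMathOperator\str{str}\DeclareMathOperator\Str{Str}\DeclareMathOperator\Tr{Tr}
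\DeclareMathOperator\vol{vol}\DeclareMathOperator\diag{diag}\DeclareMathOperator\Aut{Aut}

\begin{document}

\title[Torsion by truncation of the cusps]{Torsion for $\SL(2)$ over a number field by truncation of the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of M\"uller and Rochon on subgroups of finite index in $\SL(2,\cO_F)$: the equality of analytic and Reidemeister torsion, and the exponential growth of torsion in cohomology. We cut off the cusps, expand in Fourier series, and apply the Cheeger--M\"uller theorem on compact manifolds with boundary. The growth theorem is proved independently of the first theorem, as an exact limit and with no acyclicity or self-duality hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a lattice in a rational representation of a semisimple group $G$ over $\bbQ$, invariant under a tower of congruence subgroups $\Gamma_i$. Bergeron and Venkatesh \cite{BV} conjectured that the torsion in $H^*(\Gamma_i;\Lambda)$ grows exponentially with the index exactly when $G(\bbR)$ has fundamental rank one, and then in a single degree. For cocompact groups and coefficients with a uniform spectral gap, they determined the growth of the alternating product of the orders. The Cheeger--M\"uller theorem \cite{Ch,Mu,BZ} turns this product into analytic torsion, and heat kernel estimates compare the latter with $L^2$-torsion.

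Cusps obstruct both steps. For hyperbolic manifolds, see the work of Pfaff \cite{Pf}, Raimbault \cite{Ra} and M\"uller and Rochon \cite{MR2}. For $\SL(2)$ over a number field, M\"uller and Rochon \cite{MR} derive a Cheeger--M\"uller theorem from the surgery calculus of Albin, Rochon and Sher \cite{ARS}. They combine it with the approximation theorem of Matz and M\"uller \cite{MzM}, which rests on Arthur's trace formula. Berland \cite{Be} has since obtained error terms by the same route. Here we prove both theorems of \cite{MR} without the surgery calculus or the trace formula.

Let $F$ be a number field of degree $n=r_1+2r_2$, put $r=r_1+r_2$, and let $\Sigma$ be the set of embeddings $F\to\bbC$. The group $G=\operatorname{Res}_{F/\bbQ}\SL(2)$ has symmetric space $\tX=(\mathbb H^2)^{r_1}\times(\mathbb H^3)^{r_2}$. Let $\Gamma\subset\SL(2,\cO_F)$ be torsion free of finite index, and let $\bX$ be the Borel--Serre compactification of $X=\Gamma\bsl\tX$. The irreducible finite dimensional representations of $G(\bbR)$ are
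\[
V_m=\bigotimes_{\sigma\in\Sigma}\Sym^{m_\sigma}\bbC^2,\qquad m\in\mathbb N_0^\Sigma .
\]
Each defines a flat bundle $E=E_m$ on $X$, with the Hermitian metric $h$ of \cite{MM}.

Write $N$ for the degree of forms, $K_t$ for the heat kernel on $E$-valued forms, $\cH_{(2)}$ for the $L^2$ harmonic forms, and $s$ for the logarithmic height in the cusps. Let $\theta(t)$ be the finite part as $R\to\infty$ of $\int_{s\le R}\str(NK_t(p,p))\,dp$, and set $\theta(\infty)=\sum_q(-1)^qq\dim\cH^q_{(2)}$. The analytic torsion of \cite{ARS,MR} is given by
\[
\log T(X,E)=\cM\big(\theta-\theta(\infty)\big),\qquad
\cM(u):=\frac12\,\frac{d}{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty t^{z-1}u(t)\,dt .
\]
As usual, the integral is split at $t=1$ and continued meromorphically.

\begin{theorem}\label{thm1}
Assume that $r>2$, and that either $r_1>0$ or $m_\sigma\neq m_{\bar\sigma}$ for some $\sigma$. Then
\[
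T(X,E_m)=\tau(\bX,E_m,\mu_X),
\]
where $\tau$ is the Reidemeister torsion and $\mu_X\in\det H^*(\bX;E_m)$ is defined in \S~\ref{small}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{MR}, where $r_2$ is odd and fewer weights are allowed when $r_1=0$. The element $\mu_X$ is compared with the basis used there in Remark~\ref{basis}.
\end{remark}

For the second theorem, let $\fn_i\subset\fn_1$ be ideals of $\cO_F$ with $\Nm\fn_i\to\infty$. Let $\Gamma_i$ be the principal congruence subgroup of level $\fn_i$, assume that $\Gamma_1$ is torsion free, and put $X_i=\Gamma_i\bsl\tX$. Given a representation $V$, the $L^2$-torsion is $t^{(2)}(V)=\cM(\tilde k)$, where $\tilde k(t)=\str(NK_t(p,p))$ is computed on $\tX$. Let $\vartheta$ be the Cartan involution.

\begin{theorem}\label{thm2}
Assume that $r_2=1$ and $r_1>1$. Let $V$ be a nonzero $\bbQ$-rational representation of $G$ such that no irreducible constituent of $V_\bbC$ is isomorphic to its twist by $\vartheta$. Let $\Lambda\subset V$ be a $\Gamma_1$-invariant lattice. Then all the groups $H^q(\Gamma_i;\Lambda)$ are finite, and
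\begin{equation}\label{limit}
\lim_{i\to\infty}\sum_q(-1)^{q+r_1}\frac{\log|H^q(\Gamma_i;\Lambda)|}{[\Gamma_1:\Gamma_i]}
=c_V:=(-1)^{r_1+1}t^{(2)}(V_\bbC)\vol(X_1)>0 .
\end{equation}
In particular,
\begin{equation}\label{lower}
\liminf_{i\to\infty}\sum_{q+r_1\ \mathrm{even}}\frac{\log|H^q(\Gamma_i;\Lambda)|}{[\Gamma_1:\Gamma_i]}\ge c_V .
\end{equation}
\end{theorem}

\begin{remark}
Two lower bounds are stated in \cite[Theorem~1.2]{MR}. The second is \eqref{lower} for self-dual $\Lambda$. The first assumes acyclicity and is printed with the constant $2c_V$. The factor $2$ comes from writing \eqref{cheeger} below with $\tau^2$ on the left, which is correct when $\Lambda$ is a lattice in the complex fiber $V_\bbC$ regarded as a real vector space. In that reading $\Lambda\otimes\bbC\cong V_\bbC\oplus\overline{V_\bbC}$, and Theorem~\ref{thm2} gives exactly $2c_V$. When $\Lambda\otimes\bbC=V_\bbC$, we do not prove the bound $2c_V$, and we regard it as a slip of normalization. Together with \eqref{limit}, it would force exponential growth in degrees of both parities, against the conjecture of \cite{BV}.
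\end{remark}

Each proof turns on one observation. For Theorem~\ref{thm2}, Galois conjugation shows that every constituent has different weights at two real places. This gives a uniform spectral gap on the truncated manifolds, so the compact argument of \cite{BV,ABB} applies to them directly. For Theorem~\ref{thm1}, the effect of moving the boundary to infinity is a zeta integral, in which a double zero beats the simple pole of a partial zeta function.

Truncation was used for hyperbolic manifolds in \cite{LS,CV,Ra,Pf}; the closest of these to our approach is \cite{Ra}. The cancellation due to parallel forms on the base of a cusp comes from \cite{MR}, and the description of boundary cohomology from Harder \cite{Ha}. The zeta integral is Hecke's, and is familiar from the parabolic terms in \cite{Sh}. Small eigenvalues are treated as in the Witten deformation \cite{BZ}.

The cusps and their truncations are described in \S~\ref{geom}, and the Hodge--deRham operator on them in \S~\ref{hodge}. We compare heat traces in \S~\ref{heat} and prove Theorem~\ref{thm1} in \S~\ref{small}. The proof of Theorem~\ref{thm2} occupies \S\S~\ref{acyclic}--\ref{growth} and does not use \S\S~\ref{heat}--\ref{small}.

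\section{The cusp ends and their truncations}\label{geom}

Write $F_\infty=\prod_vF_v=\{x\in\bbC^\Sigma\mid x_{\bar\sigma}=\overline{x_\sigma}\}$, put $\Nm x=\prod_\sigma|x_\sigma|$, and let
\[
\fa=\Big\{a\in\bbR^\Sigma\ \Big|\ a_{\bar\sigma}=a_\sigma,\ \sum_\sigma a_\sigma=0\Big\},\qquad\dim\fa=r-1 .
\]
With heights $y_\sigma=e^{s+a_\sigma}$ in the upper half-space models, $\tX=\bbR_s\times\fa\times F_\infty$ and
\[
g=ds^2+\frac1n\sum_\sigma\big(da_\sigma^2+e^{-2s-2a_\sigma}|dx_\sigma|^2\big).
\]
This is the normalization used in the body of \cite{MR}. A constant multiple of $g$ would change only the constants in our estimates.

By reduction theory, $X$ is the union of a compact set, on which we put $s=0$, and finitely many cusps. After conjugation in $\SL(2,F)$, each cusp is $P\bsl\{s\ge0\}$, where $P$ consists of matrices $\left(\begin{smallmatrix}u&*\\0&u^{-1}\end{smallmatrix}\right)$ with $u\in\cO_F^\times$. The elements with $u=\pm1$ translate $x$ by a lattice $L\subset F$, and $\varepsilon=u^{\sum m_\sigma}$ defines a character $L\to\{\pm1\}$. The squares $u^2$ form a subgroup $U$ of finite index in $\cO_F^\times$, which is torsion free because $\Gamma$ is. It preserves $L$ and $\varepsilon$, and it acts on $\fa$ by translations with quotient a flat torus $S$.

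Frame the forms by $ds$, the differentials of orthonormal coordinates $a^j$ on $\fa$, and $\eta^\sigma=e^{-s-a_\sigma}dx_\sigma$. Frame $E$ by letting
$\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\diag(y^{1/2},y^{-1/2})$ act on $V_m$, and multiply the whole frame by $e^{ns/2}$. A form is then a function with values in
\[
\Lambda^*\langle ds\rangle\otimes\Lambda^*\fa^*\otimes\cC,\qquad \cC=\Lambda^*\langle\eta^\sigma\rangle\otimes V_m,
\]
and its norm is the $L^2$ norm for $ds\,da\,dx$, with suitably normalized Haar measures.

Let $H_\sigma$ and $e_\sigma$ be the actions of $\diag(1,-1)$ and $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on the $\sigma$-th factor of $V_m$, and let $N_\sigma$ be the degree in $\eta^\sigma$. On $\cC$, set
\[
d_\cC=\sum_\sigma\eta^\sigma\wedge e_\sigma,\qquad w_\sigma=\tfrac12(H_\sigma+1)-N_\sigma,\qquad
W=\sum_\sigma w_\sigma,\qquad A(a)=\sum_\sigma a_\sigma w_\sigma .
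\]
The $w_\sigma$ are self-adjoint, and they commute with one another and with $d_\cC$. The group $P$ acts on the frame by unitary maps of $\cC$ that commute with all of these operators.

To truncate, fix a smooth nondecreasing $\varphi:(-\infty,0]\to(-\infty,0]$ with $\varphi(s)=s$ for $s\le-1$ and $\varphi$ constant near $0$. Put $\varphi_R(s)=R+\varphi(s-R)$ and $\varphi_\infty(s)=s$. On $\tZ_R=\{s\le R\}\subset\tX$, replace $s$ by $\varphi_R(s)$ in the exponentials occurring in $g$ and in the frame, and modify $h$ so that the new frame has the same inner products as the old. These metrics descend to $Z_R=P\bsl\tZ_R$. For $R\ge2$ they also define metrics on $X_R=\{s\le R\}\subset X$, which is diffeomorphic to $\bX$. Differentiating the frame gives
\begin{equation}\label{d}
d=ds\wedge(\pa_s+\varphi_R'W)+\sum_jda^j\wedge(\pa_j+A_j)+d_\cC+\sum_\sigma e^{\varphi_R+a_\sigma}\eta^\sigma\wedge\frac{\pa}{\pa x_\sigma},
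\end{equation}
where $A(a)=\sum_ja^jA_j$. We put $D=d+d^*$ and $\Delta=D^2$, always with absolute boundary conditions.

We use the Cheeger--M\"uller theorem in the following form \cite{BM}. Suppose that on a compact manifold the metrics are products near the boundary, the boundary has Euler characteristic zero, and $h$ induces a flat metric on $\det E$. Then analytic torsion equals Reidemeister torsion with respect to an orthonormal basis of harmonic forms. The manifold $X_R$ satisfies these hypotheses, so
\begin{equation}\label{CM}
T(X_R,E)=\tau(\bX,E,\mu_{\mathrm{harm}}).
\end{equation}

\section{The Hodge--deRham operator in the cusps}\label{hodge}

Forms on $Z_R$ have Fourier expansions in $x$, with frequencies in
\[
\Xi=\{\xi\in F\mid e^{2\pi i\Tr(\xi\ell)}=\varepsilon(\ell)\text{ for all }\ell\in L\}.
\]
For $\xi\in F_\infty$, let $d_\xi$ be the operator on $(-\infty,R]\times\fa$ obtained from \eqref{d} by replacing $\pa/\pa x_\sigma$ with $2\pi i\xi_\sigma$. Define $D_\xi$ and $\Delta_\xi$ accordingly. The group $U$ acts freely on $\Xi\setminus\{0\}$, and each orbit contributes one copy of $\Delta_\xi$ to $\Delta$. The zero mode occurs only if $\varepsilon=1$, and it lives on $(-\infty,R]\times S$.

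On the zero mode, the first three terms of \eqref{d} anticommute with one another and with one another's adjoints. Hence
\begin{equation}\label{zero}
\Delta_0=\Delta_s-\sum_j\pa_j^2+|A|^2+\Box,\qquad |A|^2=\sum_jA_j^2,\quad \Box=(d_\cC+d_\cC^*)^2 .
\end{equation}
Here $\Delta_s$ is the Laplacian of $ds\wedge(\pa_s+\varphi_R'W)$, equal to $-\pa_s^2+W^2$ for $s\le R-1$. The four terms are nonnegative and commute, and they act trivially on the factor $\Lambda^*\fa^*$.

\begin{lemma}\label{weights}
\textup{(a)} If $r_1>0$, or if $m_\sigma\ne m_{\bar\sigma}$ for some $\sigma$, then $W^2+|A|^2+\Box>0$.

\textup{(b)} If $m_\sigma\neq m_{\sigma'}$ for two real embeddings $\sigma,\sigma'$, then $|A|^2+\Box>0$.
\end{lemma}

\begin{proof}
The complex $\cC$ is the tensor product of the complexes $e_\sigma:\Sym^{m_\sigma}\to\Sym^{m_\sigma}$. In each factor the harmonic elements are the highest weight vector, and $\eta^\sigma$ times the lowest weight vector. So $\ker\Box$ is spanned by joint eigenvectors with $w_\sigma=\pm\frac12(m_\sigma+1)$. On such a vector, $A=0$ means that $w_\sigma+w_{\bar\sigma}$ is independent of $\sigma$. This is impossible in case (b). If also $W=0$, then $w_\sigma+w_{\bar\sigma}=0$ for all $\sigma$, which is impossible in case (a).
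\end{proof}

\begin{lemma}\label{nonzero}
There is a constant $C_0$, depending only on $F$ and $m$, such that $\|D_\xi f\|\ge\|f\|$ for all $f$ in the form domain that are supported where $e^s(\Nm\xi)^{1/n}\ge C_0$.
\end{lemma}

\begin{proof}
Put $\kappa=2\pi i\sum_\sigma e^{\varphi_R+a_\sigma}\xi_\sigma\eta^\sigma$. Then $D_\xi=D_0+\gamma$, where $\gamma=\kappa\wedge+(\kappa\wedge)^*$ and $\gamma^2=|\kappa|^2$. Since $\gamma$ anticommutes with the symbol of $D_0$, the operator $D_0\gamma+\gamma D_0$ is an endomorphism of norm $O(|\kappa|)$. Integration by parts leaves no boundary term, because $\gamma$ preserves tangential forms. Thus
\[
\|D_\xi f\|^2\ge\int(|\kappa|^2-C|\kappa|)\,|f|^2 .
\]
Since $\sum a_\sigma=0$, the inequality of the means gives $|\kappa|\ge c\,e^s(\Nm\xi)^{1/n}$.
\end{proof}

To combine estimates on different regions, we use the IMS localization formula. For functions $\chi_1,\chi_2$ of $s$ with $\chi_1^2+\chi_2^2=1$, it reads
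\begin{equation}\label{IMS}
\|D\omega\|^2=\sum_{k=1,2}\big(\|D(\chi_k\omega)\|^2-\|\chi_k'\omega\|^2\big).
\end{equation}

We also need the standard heat kernel bounds that follow from finite propagation speed and the Sobolev inequality on the universal cover \cite{CGT}. They apply to our manifolds after doubling along the product boundary, and they hold for all $t>0$. On $\tZ_R$, uniformly in $R\le\infty$,
\begin{equation}\label{gauss}
|\nabla^jK_t(p,q)|\le C_j(1+t^{-M_j})\,e^{-c\operatorname{dist}(p,q)^2/t}.
\end{equation}
Next, suppose that two of our manifolds agree, with their bundles, within distance $\rho\ge\rho_0>0$ of $p$. Let $\nu(p)$ bound, for both, the number of deck transformations moving a lift of $p$ by at most $1$. Then their heat kernels satisfy
\begin{equation}\label{local}
|K_t(p,p)-K'_t(p,p)|\le C\nu(p)e^{-c\rho^2/t},\qquad |K_1(p,p)|\le C\nu(p),
\end{equation}
with $C$ depending only on $\rho_0$, $F$ and $m$. For fixed $\Gamma$, the slice at height $s\ge0$ has volume $O(e^{-ns})$, and $\nu=O(e^{ns})$ on it. So $\nu$ has bounded integral over each slice, and in particular
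\begin{equation}\label{trace}
\Tr e^{-\Delta}=O(R)\quad\text{on }X_R .
\end{equation}

\section{Heat traces under truncation}\label{heat}

In this section and the next, we assume the hypotheses of Theorem~\ref{thm1}. Let $\theta_R(t)=\Str(Ne^{-t\Delta})$ on $X_R$.

Let $K_t^{R,\xi}$ be the heat kernel of $\Delta_\xi$. It is the Fourier transform in $x$ of the heat kernel of $\tZ_R$. By \eqref{d}, translating $(s,a)$ amounts to rescaling $\xi$:
\begin{equation}\label{scale}
K_t^{R,\xi}(s,a;s,a)=K_t^{R-s,\,e^{s+a}\xi}(0,0;0,0).
\end{equation}
The distance from $(0,0,x)$ to $(0,0,0)$ is at least $c\log(1+|x|)$. By \eqref{gauss}, the heat kernel between these points is therefore a Schwartz function of $x$, and uniformly in $0\le R\le\infty$,
\begin{equation}\label{decay}
|K_t^{R,\xi}(0,0;0,0)|\le C_j(1+t^{-M_j})\,e^{C_jt}(1+|\xi|)^{-j}.
\end{equation}

Let $B$ be either $N$, or an endomorphism depending on $s$ and built from $W$ and the degree $N_s$ in $ds$. The integral of $\str(BK_t(p,p))$ over the slice of $Z_R$ at height $s$ equals
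\begin{equation}\label{slice}
\int_S\ \sum_{\xi\in\Xi\setminus\{0\}}\str\big(BK_t^{R,\xi}(s,a;s,a)\big)\,da .
\end{equation}
Indeed, the zero mode contributes nothing. Its heat kernel is the identity on $\Lambda^*\fa^*$, and since $r-1\ge2$,
\begin{equation}\label{binom}
\sum_q(-1)^q\binom{r-1}q=\sum_q(-1)^qq\binom{r-1}q=0 .
\end{equation}

\begin{proposition}\label{compare}
The limit of $\int_{s\le R}\str(NK_t(p,p))\,dp$ on $X$ exists, and so equals $\theta(t)$. For some $M$, all large $R$ and $0<t\le\sqrt R$,
\[
|\theta_R(t)-\theta(t)|\le C(1+t^{-M})\,e^{-R}.
\]
\end{proposition}

\begin{proof}
At height $s\ge1$, compare $X_R$ with $Z_R$ by \eqref{local}, allowing $R=\infty$. By \eqref{scale}--\eqref{slice}, the integral of $\str(NK_t(p,p))$ over the slice is at most
\[
Ce^{-cs^2/t}+C_j(1+t^{-M_j})\,e^{C_jt}e^{-js}
\]
in absolute value, for any $j>n$. This proves convergence, and it bounds the contributions of $\{s\ge R/2\}$ to $\theta$ and $\theta_R$ as required. On $\{s\le R/2\}$, compare $X_R$ with $X$. By \eqref{local}, the two contributions differ by $O(Re^{-cR^2/t})$.
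\end{proof}

This estimate does not suffice as $t\to0$. There we use the following lemma.

\begin{lemma}\label{hecke}
Let $f$ be a Schwartz function on $F_\infty$ that depends only on the $|x_\sigma|$. Assume that $\hat f$ vanishes on each axis $F_v\subset F_\infty$. Put
\[
\Theta(R)=\int_S\sum_{\xi\in\Xi}\hat f(e^{R+a}\xi)\,da,\qquad
\Psi(R)=\int_S\sum_{\ell\in L\setminus\{0\}}\varepsilon(\ell)f(e^{-R-a}\ell)\,da .
\]
If $c_L$ is the covolume of $L$, then
\[
\frac1{c_L}\int_R^\infty\Theta(R')\,dR'=\frac{\vol S}{n}\,e^{-nR}f(0)-\int_{-\infty}^Re^{-nR'}\Psi(R')\,dR' .
\]
\end{lemma}

\begin{proof}
Poisson summation gives $\Theta(R)=c_Le^{-nR}\big(f(0)\vol S+\Psi(R)\big)$. So we must show that $\int_\bbR e^{-nR}\Psi(R)\,dR=0$.

Since $\hat f(0)=0$, the function $\Theta$ decays faster than any exponential as $R\to+\infty$, and hence $\Psi$ is bounded there. As $R\to-\infty$, the function $\Psi$ itself decays faster than any exponential. The integral is thus the limit as $z\searrow1$ of the following expression, which we unfold using the action of $U$:
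\[
\int_\bbR e^{-nzR}\Psi(R)\,dR=\mathrm{const}\cdot\sum_{\ell\in(L\setminus\{0\})/U}\frac{\varepsilon(\ell)}{(\Nm\ell)^z}\ \cdot\int_{F_\infty}f(x)(\Nm x)^{z-1}dx .
\]
The sum is $O(\zeta_F(z))=O\big((z-1)^{-1}\big)$. At $z=1$, the last integral has value $\hat f(0)=0$ and derivative $\sum_\sigma\int f(x)\log|x_\sigma|\,dx$. Let $v$ be the place of $\sigma$. The integral of $f$ over all variables except $x_v$ has Fourier transform $\hat f|_{F_v}=0$, so each term of the derivative vanishes. The last integral is therefore $O\big((z-1)^2\big)$, and the limit is $0$.
\end{proof}

\begin{proposition}\label{short}
The integral $\int_0^1t^{z-1}(\theta(t)-\theta_R(t))\,dt$ continues meromorphically to $\bbC$ and is regular at $z=0$. Its value there tends to $0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Choose a smooth function $\psi$ with $\psi=0$ on $(-\infty,-2]$ and $\psi=1$ on $[-1,0]$. Identify the manifolds $X_R$ with one another by the flow of $\psi(s-R)\pa_s$, with $R$ as time, lifted to $E$ by the flat connection. Then $d$ and the boundary conditions do not depend on $R$. The derivative of the $L^2$ product is $\langle Q\,\cdot,\cdot\rangle$, where
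\[
Q=\psi'(s-R)(1-2N_s)-2\psi(s-R)W .
\]
Hence $\pa_Rd^*=[d^*,Q]$, and the variation formula of Ray and Singer \cite{RS} reads
\[
\pa_R\theta_R(t)=t\,\pa_tG_R(t),\qquad G_R(t):=\Str(Qe^{-t\Delta}).
\]

To compute $G_R$, take $R=0$ in $Q$ and define $f_t$ by
\[
\hat f_t(\xi)=\int_{-2}^0\str\big(QK_t^{0,\xi}(s,0;s,0)\big)\,ds,\qquad\xi\in F_\infty .
\]
Thus $f_t(x)$ is the same integral of the heat kernel of $\tZ_0$ between $(s,0,x)$ and $(s,0,0)$, and it is a Schwartz function. We check the other two hypotheses of Lemma~\ref{hecke}.

Let $\lambda\in F_\infty$ have all $|\lambda_\sigma|=1$. Multiply $\eta^\sigma$ by $\lambda_\sigma$, and act on $\Sym^{m_\sigma}$ by $\diag(\lambda_\sigma^{-1/2},\lambda_\sigma^{1/2})$. This unitary map commutes with $Q$ and conjugates $d_\xi$ to $d_{\lambda\xi}$. So $\hat f_t$ and $f_t$ depend only on the moduli of the coordinates.

Now let $\xi\in F_v$. Since $r\ge3$, we can choose the coordinates on $\fa$ so that $\pa_1$ has zero component at $v$. Then the last term of $d_\xi$ commutes with $\pa_1$ and $A_1$. As in \eqref{zero}, it follows that $\Delta_\xi$ acts trivially on the factor $\Lambda^*\langle da^1\rangle$. So does $Q$. The supertrace therefore vanishes, and $\hat f_t(\xi)=0$.

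Let $\Theta_t$ and $\Psi_t$ be the functions that Lemma~\ref{hecke} attaches to $f_t$ at a given cusp. By \eqref{local}, \eqref{scale} and \eqref{slice},
\[
G_R(t)=\sum_{\text{cusps}}\Theta_t(R)+O(e^{-cR^2/t}).
\]
So $I_R(t):=\int_R^\infty G_{R'}(t)\,dR'$ converges, and $I_R(1)\to0$ as $R\to\infty$. Integrate the variation formula against $dt/t$, and then over $R'\ge R$ using Proposition~\ref{compare}. This gives $\theta-\theta_R=t\,\pa_tI_R$.

Fix $R$ and let $t\to0$. By \eqref{gauss}, for all $j$ and $\delta>0$ we have $f_t(x)=O(t^j|x|^{-j})$ on $|x|\ge\delta$. The integral involving $\Psi_t$ in Lemma~\ref{hecke} is therefore $O(t^\infty)$, and
\[
I_R(t)=C_Xe^{-nR}f_t(0)+O(t^\infty),
\]
where $C_X$ does not depend on $R$. The local heat expansion gives $f_t(0)$ an asymptotic expansion in powers of $t^{1/2}$; let $c_0$ be its constant term. Finally,
\[
\int_0^1t^{z-1}(\theta-\theta_R)\,dt=I_R(1)-z\int_0^1t^{z-1}I_R(t)\,dt .
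\]
The right side is regular at $z=0$, with value $I_R(1)-C_Xc_0e^{-nR}$.
\end{proof}

\begin{remark}
In \cite[\S4]{MR}, the cancellation \eqref{binom} is applied pointwise to all Fourier modes. We cannot use it in that form. For $r_2=1$ and trivial coefficients, $\str(NK_t(p,p))$ is asymptotic as $t\to0$ to $\tilde k(t)$, hence to a nonzero multiple of $t^{-1/2}$. Lemma~\ref{hecke} takes the place of that step.
\end{remark}

\section{The complex of small eigenvalues}\label{small}

By Lemmas~\ref{weights}(a) and \ref{nonzero}, forms supported far out in the cusps satisfy $\|D\omega\|\ge c\|\omega\|$. So $0$ is not in the essential spectrum on $X$. Thus $\cH_{(2)}$ is finite dimensional, and $\Delta\ge c>0$ on its orthogonal complement.

Let $\cC^0$ be the subspace of $\cC$ that is killed by $\Box$ and $A$ and fixed by $P$. On a high slice of a cusp, the computations of \S~\ref{hodge} show that the harmonic forms are $\Lambda^*\fa^*\otimes\cC^0$. The operator $W$ is invertible on this space by Lemma~\ref{weights}(a). Summing over the cusps, its sign gives the decomposition
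\[
H^*(\pa\bX;E)=H_+\oplus H_-
\]
used in \cite{MR}, with the inner product of the slice $s=0$. We identify $\alpha\in H_-$ with the closed form $e^{-W\varphi_R}\alpha$ on the cusps. This is the pullback of $\alpha$ from the slice, so as a differential form it does not depend on $R$. By \eqref{binom}, each eigenspace $H_{-,w}$ of $W$ in $H_-$ satisfies
\begin{equation}\label{euler}
\sum_q(-1)^q\dim H^q_{-,w}=\sum_q(-1)^qq\dim H^q_{-,w}=0 .
\end{equation}

Let $\chi(s)$ vanish near $s=0$ and equal $1$ for $s\ge1$. For $\alpha\in H_-$, the form $d(\chi\alpha)$ is closed and compactly supported. Its Hodge decomposition on $X$ is
\[
d(\chi\alpha)=\delta\alpha+d\beta_\alpha,\qquad \delta\alpha\in\cH_{(2)},\qquad
\beta_\alpha=d^*\Delta^{-1}\big(d(\chi\alpha)-\delta\alpha\big)\in L^2 .
\]
Give $\cK=\cH_{(2)}\oplus H_-$ the differential $\delta$, extended by zero on $\cH_{(2)}$. Then
\[
j:\cK\to\Omega^*(X;E),\qquad j(\phi,\alpha)=\phi+\chi\alpha-\beta_\alpha,
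\]
is a chain map. We show below that it is a quasi-isomorphism. We define $\mu_X$ to be the image of an orthonormal basis of $\cK$ under $\det\cK\cong\det H^*(\cK)\cong\det H^*(\bX;E)$. By \eqref{euler}, the choice of the slice $s=0$ is immaterial.

\begin{remark}\label{basis}
The basis in \cite{MR} is defined through an isomorphism $H^*(\bX;E)\cong\cH_{(2)}\oplus H_-$. By counting dimensions, such an isomorphism exists exactly when $\delta=0$. In that case $j\alpha$ is closed, and its boundary class has $H_-$-component $\alpha$, because a closed $L^2$ form on a cusp has no such component. So $\mu_X$ is the determinant of the basis of \cite{MR}. For the trivial bundle, the volume form lies in $\cH_{(2)}$ and is exact. Then $\delta\neq0$, and the theorem has to be read in the determinant line, as we do here.
\end{remark}

Let $\lambda_R:\cK\to\cK$ be the identity on $\cH_{(2)}$, and multiplication by
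\[
\|e^{-w\varphi_R}\|_{L^2(-\infty,R]}=c_we^{|w|R}
\]
on $H_{-,w}$.

\begin{proposition}\label{gap}
For large $R$, the spectrum of $\Delta$ on $X_R$ lies in $[0,CR^{-2}]\cup[c,\infty)$, where $c>0$ does not depend on $R$. Let $\Pi_R$ be the spectral projection for the first interval, with range $\cF_R$. Then $\Pi_Rj:\cK\to\cF_R$ is an isomorphism of complexes, and $\Pi_Rj\lambda_R^{-1}$ is asymptotically isometric as $R\to\infty$.
\end{proposition}

\begin{proof}
Consider first the zero mode on the models $Z_R$. Up to translation it does not depend on $R$. By Lemma~\ref{weights}(a), its essential spectrum avoids $0$, so it is bounded below by a positive constant off its kernel. The solutions of $\Delta_sf=0$ that are closed and coclosed are spanned by $e^{-W\varphi_R}$ and $e^{W\varphi_R}ds$. The second violates the boundary condition, and the first is in $L^2(-\infty,R]$ exactly when $W<0$. By \eqref{zero}, the kernel is therefore $H_-$.

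Take $\chi_1,\chi_2$ as in \eqref{IMS}, with $\chi_1=1$ for $s\le R/3$, $\chi_2=1$ for $s\ge2R/3$, and derivatives $O(1/R)$. Impose on $\omega$ the $\dim\cK$ linear conditions $\chi_1\omega\perp\cH_{(2)}$ on $X$ and $\chi_2\omega\perp H_-$ on the models. Then \eqref{IMS} and Lemma~\ref{nonzero} give $\|D\omega\|^2\ge c\|\omega\|^2$ for large $R$. So at most $\dim\cK$ eigenvalues lie below $c$.

Conversely, put $u_R(\phi,\alpha)=\chi_1\phi+\chi\lambda_R^{-1}\alpha$. This form satisfies the boundary conditions, and $\|Du_Rk\|\le CR^{-1}|k|$ for $k\in\cK$. The map $u_R$ is asymptotically isometric, because $\chi_1\phi\to\phi$ while the mass of $\chi\lambda_R^{-1}\alpha$ leaves $\{s\le2R/3\}$. By min-max, $\dim\cK$ eigenvalues are $O(R^{-2})$. It follows that $(1-\Pi_R)u_R\to0$.

Finally, $j\lambda_R^{-1}-u_R\to0$ in $L^2(X_R)$. Indeed, $\phi$ and $\beta_\alpha$ are in $L^2(X)$, and the metrics of $X_R$ and $X$ are uniformly equivalent. So $\Pi_Rj\lambda_R^{-1}$ is asymptotically isometric, and it is bijective by dimension. The map $\Pi_Rj$ is a chain map because $\Pi_R$ commutes with $d$.
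\end{proof}

By Hodge theory, $\Pi_R$ is a homotopy inverse of the inclusion $\cF_R\subset\Omega^*(X_R;E)$. Hence $j$ is a quasi-isomorphism, as claimed.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Write $\theta_R=\theta_R^<+\theta_R^>$ for the contributions of $\cF_R$ and of its complement. Let $\mu_R\in\det\cF_R\cong\det H^*(\bX;E)$ be given by an orthonormal basis of $\cF_R$. Dividing both sides of \eqref{CM} by the torsion of the finite complex $\cF_R$ gives
\[
\cM(\theta_R^>)=\log\tau(\bX,E,\mu_R).
\]
By \eqref{euler}, the graded determinant of $\lambda_R$ is $1$. Proposition~\ref{gap} then shows that $|\mu_R/\mu_X|\to1$. It remains to prove that $\cM(\theta_R^>)\to\log T(X,E)$.

By Proposition~\ref{gap}, \eqref{euler} and \eqref{trace},
\[
|\theta_R^<(t)-\theta(\infty)|\le CtR^{-2}\quad(t>0),\qquad |\theta_R^>(t)|\le CRe^{-ct}\quad(t\ge1).
\]
Taking $R=t^2$ here and in Proposition~\ref{compare} gives $\theta(t)-\theta(\infty)=O(t^{-3})$ as $t\to\infty$. Now consider
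\[
\theta_R^>-\big(\theta-\theta(\infty)\big)=(\theta_R-\theta)-\big(\theta_R^<-\theta(\infty)\big).
\]
We estimate its contribution to $\cM$ on three intervals.
\begin{itemize}
\item On $(0,1]$, the contribution tends to $0$ by Proposition~\ref{short} and the bound on $\theta_R^<$.
\item On $[1,\sqrt R]$, the right side is $O(e^{-R}+tR^{-2})$ by Proposition~\ref{compare}.
\item On $[\sqrt R,\infty)$, the left side is $O(Re^{-ct}+t^{-3})$.
\end{itemize}
The integrals of the last two bounds against $dt/t$ tend to $0$, which completes the proof.
\end{proof}

\section{Acyclicity and a uniform spectral gap}\label{acyclic}

From now on we assume the hypotheses of Theorem~\ref{thm2}. Let $\sigma_0,\bar\sigma_0$ be the two nonreal embeddings. Twisting by $\vartheta$ exchanges $m_{\sigma_0}$ and $m_{\bar\sigma_0}$, so these differ for every constituent $V_m$ of $V_\bbC$.

\begin{lemma}\label{galois}
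For every constituent $V_m$, there are real embeddings $\sigma,\sigma'$ with $m_\sigma\ne m_{\sigma'}$.
\end{lemma}

\begin{proof}
The group $\Aut(\bbC)$ permutes $\Sigma$ transitively. Since $V$ is rational, it also permutes the highest weights of the constituents. Thus $m_{\gamma\sigma_0}\ne m_{\gamma\bar\sigma_0}$ for every $\gamma\in\Aut(\bbC)$, and it suffices to find $\gamma$ sending both $\sigma_0$ and $\bar\sigma_0$ to real embeddings.

Let $\sigma_1\neq\sigma_2$ be real, and choose $\gamma_k$ with $\gamma_k\sigma_0=\sigma_k$ for $k=1,2$. If some $\gamma_k\bar\sigma_0$ is real, we are done. Otherwise, after composing with complex conjugation $\iota$ if necessary, $\gamma_k\bar\sigma_0=\sigma_0$ for both $k$. Since $\iota$ acts on $\Sigma$ as the transposition $(\sigma_0\ \bar\sigma_0)$, the element $\gamma_1\iota\gamma_1^{-1}$ acts as $(\sigma_1\ \sigma_0)$. Then $\gamma_1\iota\gamma_1^{-1}\gamma_2$ sends $(\sigma_0,\bar\sigma_0)$ to $(\sigma_2,\sigma_1)$.
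\end{proof}

Pull back the function $s$ from $X_1$ to $X_i$. Since $\Gamma_i$ is normal in $\Gamma_1$, the cusps of $X_i$ above a given cusp of $X_1$ are all isomorphic. Their unipotent elements have the form $1+\ell Y$, for a fixed matrix $Y$ over $F$. Such an element lies in $\Gamma_i$ exactly when $\ell\in\fn_i\fb$, where $\fb^{-1}$ is the fractional ideal generated by the entries of $Y$. Hence $L_i\subset\frac12\fn_i\fb$, and $\Xi_i$ lies in the trace dual of $\fn_i\fb$. So for nonzero $\ell\in L_i$ and $\xi\in\Xi_i$,
\begin{equation}\label{norms}
\Nm\ell\ge c\Nm\fn_i,\qquad \Nm\xi\ge c/\Nm\fn_i .
\end{equation}
For a large constant $b$, let $M_i$ be the truncation of $X_i$ at height
\[
R_i=\tfrac1n\log\Nm\fn_i+b .
\]

\begin{proposition}\label{uniform}
If $b$ is large enough, there is $c>0$ such that $\Delta\ge c$ on every $M_i$. Moreover, the injectivity radii of the doubles of the $M_i$ are bounded below.
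\end{proposition}

\begin{proof}
We may treat each constituent $V_m$ separately. Since $V_m\not\cong V_m\circ\vartheta$, there is $c_1>0$ with the following property \cite[Lemma~4.1 and its proof]{BV}. The Casimir eigenvalue of $V_m$ exceeds by at least $c_1$ that of every irreducible unitary representation of $G(\bbR)$ having a $K$-type in common with $\Lambda^*\mathfrak p\otimes V_m^*$. Here $K$ is maximal compact and $\mathfrak p$ is the tangent space of $\tX$. By Kuga's lemma and the direct integral decomposition of $L^2(\Gamma_i\bsl G(\bbR))$, we get $\Delta\ge c_1$ on every $X_i$.

Apply \eqref{IMS} with $\chi_1=1$ for $s\le R_i-b/2$, $\chi_2=1$ for $s\ge R_i-2$, and derivatives $O(1/b)$. The form $\chi_1\omega$ lives on $X_i$, so the bound $c_1$ applies to it. On the zero mode of $\chi_2\omega$, we have $\Delta\ge|A|^2+\Box\ge c_2>0$ by \eqref{zero} and Lemmas~\ref{weights}(b) and \ref{galois}. For its other modes, \eqref{norms} gives $e^s(\Nm\xi)^{1/n}\ge ce^{b/2}$ on the support, so Lemma~\ref{nonzero} applies when $b$ is large. Hence
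\[
\Delta\ge\min(c_1,c_2,1)-O(b^{-2}),
\]
and we fix $b$ so that this is positive.

The part $\{s\le1\}$ of $M_i$ covers a fixed compact subset of $X_1$, so it has no short loops. A short loop elsewhere comes from the stabilizer of a cusp. An element with $u^2\neq1$ moves $a$ by at least the systole of the corresponding torus $S$ of $X_1$. A translation by $\ell\ne0$ has $|e^{-s-a}\ell|\ge e^{-R_i}(\Nm\ell)^{1/n}\ge ce^{-b}$ by \eqref{norms}.
\end{proof}

\section{Growth of torsion in cohomology}\label{growth}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The manifold $M_i$ is a classifying space for $\Gamma_i$, and it has no harmonic forms by Proposition~\ref{uniform}. So the groups $H^q(\Gamma_i;\Lambda)$ are finite. By \eqref{CM} and the formula for the torsion of an integral complex \cite[\S2]{BV},
\begin{equation}\label{cheeger}
\tau(M_i,E)=\prod_q|H^q(\Gamma_i;\Lambda)|^{(-1)^{q+1}}=T(M_i,E).
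\end{equation}
Let $k_i(t,p)=\str(NK_t(p,p))$ on $M_i$, and let $\theta_i(t)$ be its integral. We claim that
\begin{equation}\label{approx}
\cM(\theta_i)/\vol(X_i)\longrightarrow\cM(\tilde k)=t^{(2)}(V_\bbC).
\end{equation}

By Proposition~\ref{uniform}, the multiplicity $\nu$ in \eqref{local} is bounded uniformly in $i$. So $k_i(t,p)$ is uniformly bounded for each fixed $t$, and the spectral gap gives
\begin{equation}\label{large}
|k_i(t,p)|\le Ce^{-ct}\qquad(t\ge1).
\end{equation}

Fix $s_1$ and $\rho$. For large $i$, the ball of radius $\rho$ about any point of $M_i$ with $s\le s_1$ is isometric to a ball in $\tX$. Indeed, only finitely many elements of $\Gamma_1$ move some point of a given compact set by at most $2\rho$. Each nontrivial one lies in only finitely many $\Gamma_i$, and these subgroups are normal. The points with $s>s_1$ fill a proportion $O(e^{-ns_1})$ of the volume. Letting $\rho$ and $s_1$ grow, \eqref{local} yields
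\begin{equation}\label{pointwise}
\theta_i(t)/\vol(X_i)\longrightarrow\tilde k(t)\qquad\text{for each }t>0 .
\end{equation}
By \eqref{large} and dominated convergence, this settles the part $t\ge1$ of \eqref{approx}.

For $t\le1$, let $M_i'=\{s\le R_i-2\}$. Use \eqref{local} to compare $M_i$ with $\tX$ at points of $M_i'$, and with $\tZ_{R_i}\cong\tZ_0$ at the other points. This gives
\[
\theta_i(t)=\vol(M_i')\,\tilde k(t)+\vol(\pa M_i)\,\beta(t)+\epsilon_i(t),\qquad|\epsilon_i(t)|\le Ce^{-c/t}\vol(X_i).
\]
Here $\beta$ comes from the collar of $\tZ_0$. It does not depend on $i$, and it has an asymptotic expansion in powers of $t^{1/2}$. Since $R_i\to\infty$, we have $\vol(M_i')/\vol(X_i)\to1$ and $\vol(\pa M_i)/\vol(X_i)\to0$. By \eqref{pointwise}, $\epsilon_i(t)/\vol(X_i)\to0$ for each $t$. Dominated convergence now completes the proof of \eqref{approx}.

As $\vol(X_i)=[\Gamma_1:\Gamma_i]\vol(X_1)$, the limit \eqref{limit} follows from \eqref{cheeger} and \eqref{approx}. By \cite[Proposition~5.2]{BV}, $(-1)^{(\dim\tX-1)/2}\,t^{(2)}(V_m)>0$ when the fundamental rank is one. This is our case since $r_2=1$, and $\dim\tX=2r_1+3$, so $c_V>0$. Discarding the nonpositive terms in \eqref{limit} gives \eqref{lower}.
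\end{proof}

\end{document}
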